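# Which coefficients of Schubert and Grothendieck polynomials attain the upper bound?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Guo proved that the Schubert polynomial $\mathfrak S_w$ equals its natural upper bound $\mathrm{Max}_w$ exactly when $w$ avoids 1432 and 1423. For every permutation $w$, we determine exactly which coefficients attain the bound. We do the same for Grothendieck polynomials, and for the sharper bounds on $\mathfrak S_w$ given by blocks of columns. The criterion involves two columns at a time and can be tested in polynomial time. For dual characters of arbitrary flagged Weyl modules, we show that the same question is coNP-hard.

## 1. Introduction

A *diagram* is a finite family $D=(D_j)$ of subsets of $[n]$, called columns. For sets, $A\le A'$ means that $|A|=|A'|$ and, for each $i$, the $i$-th smallest element of $A$ is at most that of $A'$. Write $C\le D$ if $C_j\le D_j$ for all $j$. The *weight* of $C$ is $x^C=\prod_j\prod_{r\in C_j}x_r$. Inequalities between polynomials are coefficientwise.

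Let $Y=(y_{ri})$ be a generic upper triangular matrix. Its minor $\det Y^A_{A'}$, with rows $A$ and columns $A'$, is nonzero exactly when $A\le A'$. Put $f_C=\prod_j\det Y^{C_j}_{D_j}$. The dual character $\chi_D$ of the flagged Weyl module of $D$ is given by
$$[x^\alpha]\chi_D=\dim\operatorname{span}_{\mathbb C}\{f_C: C\le D,\ x^C=x^\alpha\}.$$
Hence $\chi_D\le \mathrm{Max}_D:=\sum_{C\le D}x^C$.

For $w\in S_n$, we index the columns of the Rothe diagram as
$$D(w)_a=\{c<a: w_c>w_a\}.$$
This is column $w_a$ in the usual indexing; the order of the columns is immaterial. Kraśkiewicz and Pragacz [KP] proved that $\chi_{D(w)}=\mathfrak S_w$. We write $\mathrm{Max}_w=\mathrm{Max}_{D(w)}$.

### Previous results

Columns $a\ne b$ *interact* if there are rows $i<k$ with $i\notin D_a\cup D_b$ and $k\in D_a\cap D_b$.

* Fan and Guo [FG1] proved that $\mathfrak S_w=\mathrm{Max}_w$ if and only if $w$ avoids 1432 and 1423. They also treated key polynomials.
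* Peng, Lin and Sun [PLS] proved that $\chi_D=\mathrm{Max}_D$ if and only if no two columns interact, as conjectured in [MST].
* Han, Ma and Sun [HMS] considered a partition $\Pi$ of the columns into blocks $B$, with subdiagrams $D[B]$. They proved that $\chi_D\le\prod_{B\in\Pi}\chi_{D[B]}$, with equality if and only if no two columns in different blocks interact.
* Lin, Zhang and Zhang [LZZ] settled the unflagged analogue of [PLS], which includes Stanley symmetric functions.

These theorems decide whether two entire polynomials are equal. When the polynomials differ, as $\mathfrak S_w$ and $\mathrm{Max}_w$ do for almost every $w$, they do not determine which coefficients differ.

### New results

**Definition.** A diagram $C\le D$ *separates* columns $a\neq b$ if
$$|C_a\cap C_b|<|D_a\cap D_b|.$$
It is *separating* if it separates some pair of columns.

Let $G_w(x)=(-1)^{\ell(w)}\mathfrak G_w(-x)$ be the Grothendieck polynomial with its signs removed. With $\max\emptyset=0$, define
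$$\mathrm{KMax}_w=\sum_{C\le D(w)}x^C\prod_j\ \prod_{r\in[\max C_j]\setminus C_j}(1+x_r),\qquad \bar x_w=\prod_j\ \prod_{r\in[\max D(w)_j]}x_r .$$
The lowest-degree parts of $G_w$ and $\mathrm{KMax}_w$ are $\mathfrak S_w$ and $\mathrm{Max}_w$. Every monomial of $\mathrm{KMax}_w$ divides $\bar x_w$.

**Theorem 1.** *For every permutation $w$ we have $G_w\le\mathrm{KMax}_w$. The inequality is strict at $x^\alpha$ if and only if there is a separating $C\le D(w)$ with*
$$x^C\mid x^\alpha\quad\text{and}\quad x^\alpha\mid\bar x_w .$$
*In particular, $[x^\alpha]\mathfrak S_w=[x^\alpha]\mathrm{Max}_w$ if and only if no $C\le D(w)$ of weight $x^\alpha$ is separating.*

For example, $D(1432)$ has nonempty columns $\{2\}$ and $\{2,3\}$. Both separating diagrams have weight $x_1x_2x_3$, and $\bar x_w=x_1^2x_2^2x_3$. Indeed,
$$\mathrm{KMax}_{1432}-G_{1432}=x_1x_2x_3(1+x_1)(1+x_2).$$

**Theorem 2.** *Let $D=D(w)$ and let $\Pi$ be any partition of its columns. Then*
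$$[x^\alpha]\mathfrak S_w=[x^\alpha]\prod_{B\in\Pi}\chi_{D[B]}$$
*if and only if no $C\le D$ of weight $x^\alpha$ separates two columns in different blocks.*

We also bound the size of the gap.

**Theorem 3.** (a) *For any diagram $D$ and rows $i<k$, let $\mu_{ik}$ be the number of columns containing $k$ but not $i$. Then*
$$\mathrm{Max}_D-\chi_D\ \ge\ x^D\sum_{i<k}\ \sum_{0<s<\mu_{ik}}\left(\binom{\mu_{ik}}s-1\right)\left(\frac{x_i}{x_k}\right)^s .$$
*Consequently, $\mathrm{Max}_w(1,\dots,1)-\mathfrak S_w(1,\dots,1)$ is at least the number of subsequences of $w$ of length at least four whose first entry is smallest and whose second entry is largest. Those of length four are the occurrences of 1432 and 1423.*

(b) *For $D=D(w)$, put $\Delta_{ab}=\mathrm{Max}_w-\chi_{(D_a,D_b)}\prod_{j\ne a,b}\chi_{(D_j)}$. Then, for all $p\ne q$,*
$$\Delta_{pq}\ \le\ \mathrm{Max}_w-\mathfrak S_w\ \le\ \sum_{a<b}\Delta_{ab}.$$

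The Fan–Guo theorem extends to all diagrams, but our criterion does not. For $D=(\{2,3\},\{2,4\})$ there are two diagrams $C\le D$ of weight $x_1x_2x_3^2$. Neither is separating, yet both have $f_C=y_{12}y_{22}y_{33}y_{34}$. In fact, no efficiently testable criterion exists for general diagrams unless P = NP.

**Theorem 4.** (a) *Given $w$ in one-line notation and $\alpha$, equality at $x^\alpha$ in Theorem 1 can be decided in polynomial time. The same holds for Theorem 2, given $\Pi$.*

(b) *For arbitrary diagrams, deciding whether $[x^\alpha]\chi_D=[x^\alpha]\mathrm{Max}_D$ is coNP-hard. This holds even if every column has two boxes and $x^\alpha$ involves only $x_1,x_2,x_3$.*

### Recovering the earlier theorems

Some $C\le D$ separates $a$ and $b$ if and only if these columns interact. Indeed, if rows $i<k$ witness an interaction, replace $k$ by $i$ in column $a$. Conversely, suppose there is no interaction. We may assume $D_a\cap D_b\ne\emptyset$, with maximum $k$. Then $[k]\subseteq D_a\cup D_b$, so every $C\le D$ satisfies
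$$|C_a\cap C_b|\ge|C_a\cap[k]|+|C_b\cap[k]|-k\ge|D_a\cap[k]|+|D_b\cap[k]|-k=|D_a\cap D_b|.$$

In $D(w)$, an interaction means that $i<k<a,b$ and $w_i<w_a,w_b<w_k$. This is an occurrence of 1432 or 1423. So Theorem 1 contains the main theorem of [FG1], and shows that $G_w=\mathrm{KMax}_w$ for exactly the same permutations. Theorem 2 contains the Schubert case of the block criterion of [HMS]. Theorem 3(a) makes the "only if" part of [PLS] quantitative.

### Sources of the methods

Besides [KP], we use the Fomin–Kirillov formula and Nash-Williams' forest theorem, both stated where needed, and standard facts from complexity theory.

The records of Section 3 are essentially the column contents of balanced labellings [FGRS] and their set-valued version [YY]. The inequality $G_w\le\mathrm{KMax}_w$ follows easily from such models; see also [FG2] for 1432-avoiding $w$. The new content of Theorem 1 is the equality criterion.

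Proposition 7 can also be extracted from Watanabe's presentation of Kraśkiewicz–Pragacz modules together with his Ringel duality [W1, W2]. We give a direct elementary proof. The relation used in Lemma 10 is Martin's tree polynomial [Ma].

## 2. Two-column equations

In this section $D$ is arbitrary. Work in the exterior algebra over $\mathbb C$ on generators $\xi_{rj}$, where $r\in[n]$ and $j$ is a column index. Give $\xi_{rj}$ weight $x_r$. Let $\xi_C=\prod_j\prod_{r\in C_j}\xi_{rj}$, with both products in increasing order. The space
$$\mathcal V_D=\operatorname{span}\{\xi_C:C\le D\}$$
has character $\mathrm{Max}_D$. Put
$$\eta_{ij}(Y)=\sum_r y_{ri}\xi_{rj},\qquad v_j(Y)=\prod_{i\in D_j}\eta_{ij}(Y).$$
Then $\prod_jv_j(Y)=\sum_{C\le D}f_C(Y)\,\xi_C$.

Let $\mathcal S_D$ be the span of these products as $Y$ ranges over complex upper triangular matrices. Scaling the rows of $Y$ shows that $\mathcal S_D$ is graded by weight. Its part of weight $x^\alpha$ has dimension equal to the rank of the corresponding polynomials $f_C$. Thus $\mathcal S_D$ has character $\chi_D$.

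For a partition $\Pi$, let $B(j)$ be the block containing $j$. Let $\mathcal S_\Pi$ be the span of the products $\prod_jv_j(Y_{B(j)})$, with an independent matrix $Y_B$ for each block. This space is the tensor product of the $\mathcal S_{D[B]}$, so its character is $\prod_B\chi_{D[B]}$. We have
$$\mathcal S_D\subseteq\mathcal S_\Pi\subseteq\mathcal V_D.$$
The one-block partition gives $\mathcal S_D$, and the partition into singletons gives $\mathcal V_D$.

Let $\partial_{rj}$ be the left derivative with respect to $\xi_{rj}$. For $a\ne b$, define the weight-preserving operators
$$E_{ab}=\sum_r\xi_{ra}\partial_{rb},\qquad R_{ab}=E_{ab}^{\,|D_b\setminus D_a|+1}.$$
Thus $E_{ab}$ is the derivation that sends each $\xi_{rb}$ to $\xi_{ra}$ and kills the other generators.

**Lemma 5.**

(a) *For $C\le D$, we have $R_{ab}\xi_C\ne0$ if and only if $C$ separates $a$ and $b$.*

(b) *If $a,b$ lie in the same block, then $R_{ab}\mathcal S_\Pi=0$. In particular, every $R_{ab}$ kills $\mathcal S_D$.*

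(c) *If $a,b$ lie in different blocks and $C\le D$ separates them, then $R_{ab}$ is nonzero on the part of $\mathcal S_\Pi$ of weight $x^C$.*

*Proof.* (a) The vector $E_{ab}^k\xi_C$ is $k!$ times a signed sum of distinct monomials, one for each way to move $k$ elements of $C_b\setminus C_a$ to column $a$. Hence $R_{ab}\xi_C\neq0$ exactly when $|C_b\setminus C_a|>|D_b\setminus D_a|$. Since $|C_b|=|D_b|$, this is the separation condition.

(b) The two columns use the same matrix, so $E_{ab}\eta_{ib}=\eta_{ia}$. If more than $|D_b\setminus D_a|$ factors of $v_b$ are converted in this way, one of them repeats a factor of $v_a$. The product is then zero.

(c) Treat the entries of the $Y_B$ as indeterminates, and let $z$ be the component of $\prod_jv_j(Y_{B(j)})$ of weight $x^C$. Choose a monomial occurring in $R_{ab}\xi_C$. Its coefficient in $R_{ab}z$ has the form
$$\prod_{j\ne a,b}\det(Y_{B(j)})^{C_j}_{D_j}\cdot\sum_{A\le D_a,\ A'\le D_b}c_{A,A'}\det(Y_{B(a)})^A_{D_a}\,\det(Y_{B(b)})^{A'}_{D_b},$$
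where the $c_{A,A'}$ are integers and $c_{C_a,C_b}\neq0$. The products in the sum are nonzero and have distinct multidegrees in the rows of the two independent matrices. So this polynomial is nonzero, and a suitable specialization of $z$ is not killed by $R_{ab}$. ∎

## 3. Sorting runs

From now until the end of Section 5, fix $w\in S_n$ and $D=D(w)$. For an arrangement $u$ of $[n]$, let $D_a(u)$ be the set of letters that are smaller than $a$ and lie to its right. Then $D_a=D_a(w^{-1})$.

A *run* starts from the word $u=w^{-1}$ and has rounds $r=1,\dots,n-1$. Round $r$ consists of the steps $(r,t)$ for $t=n-1,n-2,\dots,r$. At step $(r,t)$ we *inspect* the letter $a=u_t$ of the current word, and it takes one action:

* it *passes*, leaving the word unchanged;
* if $u_t>u_{t+1}$, it may instead *swap* with $u_{t+1}$;
* if $u_t>u_{t+1}$, it may instead *mark*, leaving the word unchanged.

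A run is *successful* if it ends at $12\cdots n$. Each swap or mark in round $r$ contributes a factor $x_r$ to its weight.

The Fomin–Kirillov formula [FK] says that $G_w$ is the generating function of the subwords of
$$(s_{n-1}\cdots s_1)(s_{n-1}\cdots s_2)\cdots(s_{n-1})$$
with Demazure product $w$, where a letter from the $r$-th factor has weight $x_r$. A Demazure product $s_t*w'$ equals $w$ exactly when $w^{-1}(t)>w^{-1}(t+1)$ and $w'\in\{s_tw,w\}$. Reading a subword from left to right therefore identifies it with a successful run. So $G_w$ is the generating function of successful runs.

The *record* of a successful run is the pair $(C,M)$, where $C_a$ and $M_a$ are the sets of rounds in which $a$ swaps and marks, respectively. A *marked diagram* is any pair $(C,M)$ with $C\le D$ and $M_a\subseteq[\max C_a]\setminus C_a$ for all $a$. Its weight is $x^Cx^M$. The generating function of marked diagrams is $\mathrm{KMax}_w$.

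**Lemma 6.** *Taking records is a weight-preserving injection from successful runs to marked diagrams.*

*Proof.* The letter inspected at step $(r,t)$ is the one in position $t$ at the start of round $r$. So each letter is inspected at most once per round. The record therefore has the same weight as the run, and it determines the run step by step.

No step creates an inversion, so in a successful run $a$ swaps exactly once with each $c\in D_a$. Position $i$ is untouched after round $i$, so during round $r$ we have $u_i=i$ for $i<r$. Hence the swap of $a$ with $c$ occurs in a round at most $c$. This gives $C_a\le D_a$. Finally, a letter that marks has a smaller letter on its right, so it must swap in a later round. ∎

Call $C\le D$ *sortable* if $(C,\emptyset)$ is a record. Lemma 6 gives
$$\mathrm{KMax}_w-G_w=\sum_{(C,M)\text{ not a record}}x^Cx^M,\qquad\quad\mathfrak S_w=\sum_{C\text{ sortable}}x^C, \tag{1}$$
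where the first sum is over marked diagrams.

## 4. The two-column equations suffice for Rothe diagrams

**Proposition 7.** *For $D=D(w)$,*
$$\mathcal S_D=\{v\in\mathcal V_D: R_{pq}v=0\text{ for all }p>q\}.$$

*Proof.* Call the right side $\mathcal K$. It contains $\mathcal S_D$ by Lemma 5(b). We show that every nonzero element of $\mathcal K$ has a nonzero coefficient at some $\xi_C$ with $C$ sortable. By (1) and [KP], this gives
$$\dim\mathcal K\le\mathfrak S_w(1,\dots,1)=\dim\mathcal S_D,$$
which proves the proposition.

We use two commutation rules. The operator $\partial_{rj}$ commutes with $E_{pq}$ when $j\ne p$, and
$$\partial_{rp}E_{pq}^k=E_{pq}^k\partial_{rp}+kE_{pq}^{k-1}\partial_{rq}. \tag{2}$$

Starting from a nonzero $v\in\mathcal K$, we build a run without marks and update $v$ along the way. Put $m_{pq}(u)=|D_q(u)\setminus D_p(u)|$. Before step $(r,t)$, the current word $u$ and vector $v$ will satisfy:

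1. $u_i=i$ for $i<r$, and $v$ is nonzero and homogeneous of degree $|D_j(u)|$ in each column $j$.
2. $v$ involves only generators $\xi_{sj}$ with $r\le s<j$, and involves no $\xi_{r,u_l}$ with $l>t$.
3. $E_{pq}^{\,m_{pq}(u)+1}v=0$ for all $p>q$.

These hold before step $(1,n-1)$, since the column of the last letter is empty.

**One step.** Let $a=u_t$, $c=u_{t+1}$ and $v'=\partial_{ra}v$. If $v'=0$, pass. The three conditions then hold with $t-1$ in place of $t$.

Suppose $v'\ne0$. We claim that $a>c$. Otherwise $D_a(u)\subseteq D_c(u)$, so $E_{ca}v=0$. Applying $\partial_{rc}$, and using (2) and $\partial_{rc}v=0$, would give $v'=0$.

So we may swap $a$ and $c$, obtaining a word $u'$, and replace $v$ by $v'$. The swap removes $c$ from $D_a(u)$ and changes no other column. Conditions 1 and 2 hold with $t-1$ in place of $t$. To check condition 3, fix $p>q$ and write $m=m_{pq}(u)$ and $m'=m_{pq}(u')$.

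*Case A: $a\notin\{p,q\}$.* Here $m'=m$, and $\partial_{ra}$ commutes with $E_{pq}$.

*Case B: $q=a$.* If $p$ is left of $a$ in $u$, then $c\in D_p(u)$. So $m'=m$, and again the operators commute. If $p$ is right of $a$, then $c\notin D_p(u)$, so $m'=m-1$. Also $\partial_{rp}v=0$ by condition 2. Applying (2) to $E_{pa}^{m+1}v=0$ gives $(m+1)E_{pa}^mv'=0$, as required.

*Case C: $p=a$.* Here $m'\ge m$, and (2) gives
$$E_{aq}^{m+1}v'=-(m+1)E_{aq}^m\partial_{rq}v. \tag{3}$$
There are three possibilities.

* If $q$ is right of $a$, then $\partial_{rq}v=0$, so $E_{aq}^{m+1}v'=0$. Taking $q=c$, for which $m=0$, we obtain in particular $E_{ac}v'=0$.
* If $q$ is left of $a$ and $q>c$, then $c\in D_q(u)$, so $m'=m+1$. Applying $E_{aq}$ to (3) gives
$$E_{aq}^{m+2}v'=-(m+1)\partial_{rq}E_{aq}^{m+1}v=0.$$
* If $q$ is left of $a$ and $q<c$, note that $D_c(u)=D_a(u)\cap[c-1]$ and $D_q(u)\subseteq[c-1]$. Hence $m_{cq}(u)=m$, and Case A gives $E_{cq}^{m+1}v'=0$. The commutator $[E_{ac},E_{cq}]=E_{aq}$ commutes with both $E_{ac}$ and $E_{cq}$. Since $E_{ac}v'=0$, we get
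$$0=E_{ac}^{m+1}E_{cq}^{m+1}v'=(m+1)!\,E_{aq}^{m+1}v'.$$

So condition 3 is preserved.

**End of a round.** After step $(r,r)$, the vector $v$ involves no generator in rows $1,\dots,r$. The letter $a=u_r$ has $D_a(u)=\{r,\dots,a-1\}$, so $v$ has degree $a-r$ in column $a$. If $a>r$, only the $a-r-1$ generators $\xi_{sa}$ with $r<s<a$ are available, which forces $v=0$. Hence $u_r=r$. The column of the last letter is empty, so the three conditions hold at the start of the next round.

The resulting run is successful, with some record $(C,\emptyset)$. The final vector is a nonzero scalar. Up to sign, it is the coefficient of $\xi_C$ in the original vector. ∎

**Proof of Theorem 2.** The two coefficients agree exactly when $\mathcal S_D$ and $\mathcal S_\Pi$ have the same part of weight $x^\alpha$. If some $C$ of this weight separates columns in different blocks, these parts differ by Lemma 5(b) and (c).

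Otherwise, let $v\in\mathcal S_\Pi$ have weight $x^\alpha$. If $p,q$ lie in the same block, then $R_{pq}v=0$ by Lemma 5(b). If they lie in different blocks, then $R_{pq}$ kills every monomial of $v$ by Lemma 5(a). So $v\in\mathcal S_D$ by Proposition 7. ∎

Apply Theorem 2 to the partition into singletons and compare with (1). This yields
$$\{x^C: C\le D\text{ not sortable}\}=\{x^C: C\le D\text{ separating}\}. \tag{4}$$

**Remark.** Applying Theorem 2 to $1^N\times w$ for large $N$ gives the same criterion for Stanley symmetric functions. There, $C$ ranges over all diagrams with the column sizes of $D(w)$.

The criterion for $[x^\alpha]\chi_D=[x^\alpha]\mathrm{Max}_D$ also holds for key polynomials, whose diagrams have nested columns. Necessity is Lemma 5. For sufficiency, a non-separating $C$ has columns nested in the same way, so it is determined by its weight. If no diagram of weight $x^\alpha$ is separating, both coefficients are therefore 0 or both are 1.

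## 5. Grothendieck polynomials

By (1) and (4), Theorem 1 reduces to the following statement. The weights of the marked diagrams that are not records are exactly the divisors of $\bar x_w$ that are divisible by $x^C$ for some non-sortable $C\le D$. Lemma 8 gives one inclusion. Lemma 9, applied repeatedly starting from $(C,\emptyset)$, gives the other.

**Lemma 8.** *If a marked diagram $(C,M)$ is not a record, then $x^{C'}\mid x^Cx^M$ for some non-sortable $C'\le D$.*

*Proof.* If $C$ is not sortable, take $C'=C$. Otherwise, consider the run with record $(C,\emptyset)$. If $r\in M_a$, then $a$ swaps after round $r$. So at the start of round $r$ it occupies one of the positions $r,\dots,n-1$, and it is inspected in that round.

If all these inspections occurred at descents, we could insert the marks, and $(C,M)$ would be a record. So for some $a$ and $r\in M_a$, the letter $a$ is smaller than its right neighbour when inspected in round $r$.

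Obtain $C'\le D$ from $C$ by replacing $\max C_a$ with $r$ in column $a$. Then $x^{C'}\mid x^Cx^M$. A run with record $(C',\emptyset)$ would agree with our run until that inspection, and would then make an illegal swap. So $C'$ is not sortable. ∎

**Lemma 9.** *Suppose a marked diagram $(C,M)$ of weight $x^\alpha$ is not a record, and $x_rx^\alpha\mid\bar x_w$. Then some marked diagram of weight $x_rx^\alpha$ is not a record.*

*Proof.* For every $j$, the sets $C_j$ and $M_j$ are disjoint subsets of $[\max D_j]$. The divisibility hypothesis therefore gives a column $a$ with $r\le\max D_a$ and $r\notin C_a\cup M_a$. Put $s=\max C_a$.

If $r<s$, add $r$ to $M_a$. The result is not a record, because changing a mark to a pass preserves success.

If $r>s$, define $(C',M')$ by changing only column $a$:
$$C'_a=(C_a\setminus\{s\})\cup\{r\},\qquad M'_a=M_a\cup\{s\}.$$
This is a marked diagram of weight $x_rx^\alpha$. Suppose it is the record of a successful run. Let $\sigma$ be the step in round $s$ at which $a$ marks, and let $\tau$ be the step in round $r$ at which $a$ makes its last swap. Between these steps, $a$ neither swaps nor marks.

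Let $c$ be the right neighbour of $a$ at $\sigma$. From $\sigma$ until $\tau$, the letter $c$ is the only letter smaller than $a$ to the right of $a$. So $c$ has no smaller letter on its right, and every letter between $a$ and $c$ exceeds $a$.

It follows that each swap or mark strictly between $\sigma$ and $\tau$ is made by a letter $p\notin\{a,c\}$. If the right neighbour of $p$ at that step is $a$ or $c$, then $p>a>c$. All these actions therefore remain legal when $a$ and $c$ are interchanged in the word.

Now swap at $\sigma$, repeat the same actions up to $\tau$, and pass at $\tau$. After $\tau$ the word is the same as in the original run, so we can finish as before. The new run is successful and has record $(C,M)$, a contradiction. ∎

This completes the proof of Theorem 1.

## 6. The size of the gap

**Proof of Theorem 3.** (a) Fix $i<k$ and $0<s<\mu_{ik}$. Let $J$ be the set of columns containing $k$ but not $i$. For an $s$-subset $I\subseteq J$, obtain $C^I\le D$ by replacing $k$ with $i$ in the columns of $I$. The vectors $\xi_{C^I}$ span a space $U\subseteq\mathcal V_D$ of dimension $\binom{\mu_{ik}}s$ and weight $x^D(x_i/x_k)^s$.

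Let $v=\sum_Ic_I\xi_{C^I}$ lie in $U\cap\mathcal S_D$, and suppose $c_I\ne0$. For $a\in I$ and $b\in J\setminus I$, the diagram $C^I$ separates $a$ and $b$. By Lemma 5, $R_{ab}\xi_{C^I}\ne0$ while $R_{ab}v=0$. The operator $R_{ab}$ changes only columns $a$ and $b$. So the only term that can cancel this one is indexed by $I'=(I\setminus\{a\})\cup\{b\}$, and $c_{I'}\ne0$.

Such exchanges connect all $s$-subsets of $J$. Hence every nonzero vector of $U\cap\mathcal S_D$ has all its coordinates nonzero, which forces $\dim(U\cap\mathcal S_D)\le1$. The gap at this weight is thus at least $\binom{\mu_{ik}}s-1$. Distinct triples $(i,k,s)$ give distinct weights, proving the inequality.

At $x=(1,\dots,1)$, the right side equals $\sum_{i<k}(2^{\mu_{ik}}-\mu_{ik}-1)$. For $D(w)$ we have $\mu_{ik}=\#\{a>k:w_i<w_a<w_k\}$. The summand counts the ways to choose at least two such positions $a$, which gives the subsequences in the statement.

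(b) Let $\Pi_{ab}$ be the partition whose only non-singleton block is $\{a,b\}$. Then $\Delta_{ab}$ is the character of $\mathcal V_D/\mathcal S_{\Pi_{ab}}$. Lemma 5(b) and Proposition 7 give $\mathcal S_D=\bigcap_{a<b}\mathcal S_{\Pi_{ab}}$. So $\mathcal V_D/\mathcal S_D$ surjects onto each of these quotients and embeds in their direct sum. ∎

## 7. Complexity

**Proof of Theorem 4(a).** First test whether $x^\alpha\mid\bar x_w$. For Theorem 2, also test whether $|\alpha|=\ell(w)$. If a test fails, both coefficients vanish. Otherwise it suffices, for each pair $a\ne b$, to minimize $|C_a\cap C_b|$ over all $C\le D(w)$ with $x^C\mid x^\alpha$.

Build the following network. Arcs have capacity 1 and cost 0 unless stated otherwise.

* Join the source to each box $(i,j)$, where $i\in D(w)_j$.
* Join the box $(i,j)$ to a node $\langle r,j\rangle$ for every $r\le i$.
* For $j\ne a,b$, join $\langle r,j\rangle$ to a row node $r$.
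* Join $\langle r,a\rangle$ and $\langle r,b\rangle$ to a node $r^*$. Join $r^*$ to $r$ by two parallel arcs, of costs 0 and 1.
* Join $r$ to the sink by an arc of capacity $\alpha_r$.

An integral flow of value $\ell(w)$ defines a diagram by $C_j=\{r:\langle r,j\rangle\text{ is used}\}$. The diagrams arising in this way are exactly the $C\le D(w)$ with $x^C\mid x^\alpha$. The cheapest flow giving $C$ costs $|C_a\cap C_b|$. So at most $\binom n2$ minimum-cost flow computations decide the question. ∎

For part (b), let $\Gamma$ be a simple graph with $m$ edges whose vertices are integers at least 3. Let $D$ be the diagram whose columns are the edges of $\Gamma$. Write $e(W)$ for the number of edges inside a vertex set $W$. Call $W$ *dense* if $|W|\ge2$ and $e(W)\ge2|W|-2$.

**Lemma 10.** *Let $0\le k\le m/2$ and $x^\alpha=x_1^mx_2^{m-k}x_3^k$. Then $[x^\alpha]\chi_D<[x^\alpha]\mathrm{Max}_D$ if and only if $\Gamma$ has a dense set with at most $k+1$ vertices.*

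*Proof.* The diagrams $C\le D$ of weight $x^\alpha$ correspond to $k$-sets $T$ of edges: $C_e=\{1,3\}$ for $e\in T$, and $C_e=\{1,2\}$ otherwise. Put $X_i=y_{2i}/y_{1i}$ and $Z_i=y_{3i}/y_{1i}$. For $e=\{i<j\}$, put $X_e=X_j-X_i$ and $Z_e=Z_j-Z_i$. Up to a common nonzero factor, $f_C$ equals
$$g_T=\prod_{e\in T}Z_e\prod_{e\notin T}X_e .$$
The $X_i$ and $Z_i$ are algebraically independent. We must decide when the polynomials $g_T$ are linearly dependent.

Suppose there is a dense set with at most $k+1$ vertices. Take a minimal one, $W$, with $|W|=h+1$, and choose a set $E_0$ of $2h$ edges inside it. By minimality, every nonempty $W'\subseteq W$ spans at most $2(|W'|-1)$ edges of $E_0$. Nash-Williams' theorem [NW] says that a graph with this property is a union of two forests. Counting edges, $E_0$ is a disjoint union of two spanning trees of $W$.

Fix $i_0\in W$. Let $N$ be the $2h\times h$ oriented incidence matrix of $E_0$, with column $i_0$ deleted. The square matrix
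$$\big[\ \operatorname{diag}(Z_e)N\ \big|\ \operatorname{diag}(X_e)N\ \big]$$
kills the nonzero vector $\big((X_i-X_{i_0})_{i\neq i_0},\,(Z_{i_0}-Z_i)_{i\ne i_0}\big)$. Laplace expansion of its determinant gives
$$\sum_{T_0\subseteq E_0,\ |T_0|=h}\pm\det N_{T_0}\,\det N_{E_0\setminus T_0}\prod_{e\in T_0}Z_e\prod_{e\in E_0\setminus T_0}X_e=0 .$$
The two spanning trees give a nonzero coefficient. There are $m-2h\ge k-h$ edges outside $E_0$. Multiply by $Z_e$ for $k-h$ of them and by $X_e$ for the rest. This yields a nontrivial relation among the $g_T$.

Conversely, suppose there is no such dense set. Fix $T$, colour its edges red, and colour the other edges blue. On every vertex set $W$ with $|W|\ge2$, the red or the blue induced graph is disconnected. Otherwise $W$ would be dense, with $|W|-1\le|T|=k$.

For any $0<\varepsilon<1$, we can place the vertices at real points $(X_i,Z_i)$ so that
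$$|X_e|<\varepsilon|Z_e|\ \text{ on red edges},\qquad |Z_e|<\varepsilon|X_e|\ \text{ on blue edges}.$$
To do this, split the vertices into two nonempty parts such that all crossing edges have one colour, and place each part by induction. Then translate one part far in the $Z$-direction if that colour is red, or in the $X$-direction if it is blue.

At such a placement, $g_T\ne0$ and $|g_{T'}/g_T|<\varepsilon$ for all $T'\ne T$. Letting $\varepsilon\to0$ shows that $g_T$ has coefficient zero in every linear relation. Since $T$ was arbitrary, the $g_T$ are independent. ∎

**Proof of Theorem 4(b).** We reduce from the NP-complete problem of deciding whether a graph $H$ has a clique of size $\kappa$. By adding universal vertices, we may assume $\kappa=4c+1$ with $c\ge2$, so that $\binom\kappa2=2c\kappa$. We may also assume that $H$ has at least $\binom\kappa2$ edges.

The graph $\Gamma$ has *terminals*: one vertex $o$, and a set $L_v$ of $c$ vertices for each vertex $v$ of $H$. For each edge $vv'$ of $H$, add a tree whose leaves are $\{o\}\cup L_v\cup L_{v'}$ and whose internal vertices are new and have degree three. Each tree has $2c-1$ internal vertices and $4c-1$ edges. Put
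$$k=c\kappa+(2c-1)\binom\kappa2 .$$
Then $2k=(4c-1)\binom\kappa2\le m$. By Lemma 10, it suffices to show that $H$ has a $\kappa$-clique if and only if $\Gamma$ has a dense set with at most $k+1$ vertices.

The trees of a $\kappa$-clique have $k+1$ vertices and $2k$ edges in total, so they form such a set.

Conversely, let $W$ be dense. Suppose it contains $\lambda$ terminals and $q$ entire trees. A connected component of the non-terminal part of $W$ with $i$ vertices is incident with exactly $2i+1$ edges of $\Gamma$. All of these lie inside $W$ only if $W$ contains the entire tree. Terminals are pairwise nonadjacent, so
$$e(W)\le2(|W|-\lambda)+q.$$
Density now gives $q\ge2\lambda-2$.

If $q=0$, then $\lambda\le1$. Every cycle of $\Gamma$ contains at least two terminals, so $W$ induces a forest and is not dense. Hence $q\ge1$.

Let the corresponding $q$ edges of $H$ cover $p$ vertices. Then $\lambda\ge1+cp$, so $\binom p2\ge q\ge2cp$. This forces $p\ge\kappa$ and $q\ge\binom\kappa2$. Therefore
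$$|W|\ge1+cp+(2c-1)q\ge k+1 .$$
If $|W|\le k+1$, then $p=\kappa$ and $q=\binom\kappa2$, so these edges form a $\kappa$-clique.

Thus $[x^\alpha]\chi_D=[x^\alpha]\mathrm{Max}_D$ if and only if $H$ has no $\kappa$-clique. ∎

## References

[FG1] N. J. Y. Fan and P. L. Guo, *Upper bounds of Schubert polynomials*, arXiv:1909.07206.

[FG2] N. J. Y. Fan and P. L. Guo, *Set-valued Rothe tableaux and Grothendieck polynomials*, arXiv:1908.04164.

[FGRS] S. Fomin, C. Greene, V. Reiner and M. Shimozono, *Balanced labellings and Schubert polynomials*, European J. Combin. 18 (1997), 373–389.

[FK] S. Fomin and A. N. Kirillov, *Grothendieck polynomials and the Yang–Baxter equation*, Proc. FPSAC 1994, DIMACS.

[HMS] X. Han, S. Ma and S. C. C. Sun, *Factorizations by column blocks and Schubert polynomials as products of key polynomials*, arXiv:2610.36993.

[KP] W. Kraśkiewicz and P. Pragacz, *Schubert functors and Schubert polynomials*, European J. Combin. 25 (2004), 1327–1344.

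[LZZ] Z. Lin, C. X. T. Zhang and Z.-X. Zhang, *Lower and upper bounds of Schur characters*, arXiv:2609.02050.

[Ma] J. L. Martin, *Geometry of graph varieties*, Trans. Amer. Math. Soc. 355 (2003); see also *The slopes determined by n points in the plane*, arXiv:math/0302106.

[MST] K. Mészáros, A. St. Dizier and A. Tanjaya, *Principal specialization of dual characters of flagged Weyl modules*, arXiv:2105.06531.

[NW] C. St. J. A. Nash-Williams, *Decomposition of finite graphs into forests*, J. London Math. Soc. 39 (1964), 12.

[PLS] S. C. Y. Peng, Z. Lin and S. C. C. Sun, *Upper bounds of dual flagged Weyl characters*, arXiv:2308.10469.

[W1] M. Watanabe, *An approach toward Schubert positivities of polynomials using Kraśkiewicz–Pragacz modules*, arXiv:1406.6203.

[W2] M. Watanabe, *Kraśkiewicz–Pragacz modules and Ringel duality*, arXiv:1504.04657.

[YY] H. Yoo and T. Yun, *Diagrams of affine permutations, balanced labellings, and symmetric functions*, arXiv:1305.0129.
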